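# Understanding the $\phi\eta$ and $\phi\eta'$ decay modes of the $\phi(2170)$ without an enhanced $\phi\eta'$ coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The structure of the $\phi(2170)$ is still debated. Its apparently large $\phi\eta'$ decay fraction was recently attributed to strange-meson loops, and an extra narrow state was proposed to complete the description of $e^+e^-\to\phi\eta$. We reexamine both conclusions. SU(3) and charge conjugation require $g_{K^*K\eta}/g_{K^*K\eta'}\simeq-4.0$, whereas the loop explanation uses $-0.094$. With this vertex corrected, we prove that on-shell $K\bar K$ and $K^*\bar K$ rescattering at the $\phi(3S)$ mass each give $\Gamma(\phi\eta')/\Gamma(\phi\eta)<0.63$, for every nonnegative, nonincreasing form factor. The published loop ratio is 31. We then show that the data need no enhancement. One resonance with the world-average mass and width describes both BESIII cross sections from 2.00 to 3.02 GeV with $\chi^2/\mathrm{d.o.f.}=30.9/31$, without a narrow state. The fit has four exactly degenerate solutions. One gives $\Gamma(\phi\eta')/\Gamma(\phi\eta)=0.33\pm0.02^{+0.05}_{-0.04}$, in agreement with the value $0.30$–$0.33$ expected for a pure $s\bar s$ coupling.

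## I. Introduction

Since its discovery by BaBar [1], the $\phi(2170)$ has been interpreted as an excited strangeonium, a hybrid, a tetraquark and a hadronic molecule. One test of these pictures is the ratio

$$R=\frac{\Gamma(\phi\eta')}{\Gamma(\phi\eta)}.$$

If the pseudoscalar is produced through its $s\bar s$ component, as the Okubo–Zweig–Iizuka (OZI) rule suggests, mixing and phase space give $R\simeq0.3$. BESIII, however, found a broad peak in $e^+e^-\to\phi\eta'$ [2] and only a narrow structure in $e^+e^-\to\phi\eta$ [3].

Zhou, Wang and Guo [4] took this as evidence for a large $R$. Building on the strangeonium spectrum of Ref. [5], they added $K^{(*)}\bar K^{(*)}$ loops to the quark-pair-creation amplitudes. For the $\phi(3S)$, which dominates their $\phi\eta'$ signal, the loops alone give $R=4.04\%/0.13\%\simeq31$, and the full amplitude gives $R\simeq4.3$. They traced the effect to an SU(3) factor. Their fit missed a precise $\phi\eta$ point, for which they suggested a new state near 2.15 GeV with a width of about 25 MeV.

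Several earlier results bear on this problem. Malabarba, Khemchandani and Martínez Torres [6] calculated $R$ in a molecular picture and warned against dividing couplings fitted with different widths. Zhu and Wang [7] obtained a broad $\phi(2170)$ from the $\phi\eta$ data of four experiments. Fits with interfering amplitudes are known to have multiple solutions [8], and the use of $\eta$–$\eta'$ mixing to choose among them was proposed by K. Zhu [9]. The opposite $\eta/\eta'$ patterns of symmetric and antisymmetric vertices are due to Lipkin [10], and the related cancellations among kaon loops are discussed in Ref. [11].

In this work we obtain two results. First, we correct the flavor factor of Ref. [4] and derive a bound on the rescattering that holds for any monotonic form factor. Second, we describe both cross sections with a single pole and find all the values of $R$ that this description allows. One of them is the OZI value. To our knowledge, neither the bound nor this determination of $R$ from a common pole has been given before.

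Section II reviews the data, and Sec. III gives the framework and the bound. Section IV presents the combined fit, Sec. V discusses the proposed narrow state, and Sec. VI is a summary. The derivations are completed in the appendices.

## II. Experimental status of the $\phi\eta^{(\prime)}$ channels

The world-average parameters are $M=2164\pm5$ MeV and $\Gamma=88^{+26}_{-21}$ MeV [12]. Separate BESIII fits gave $\Gamma\simeq149$ MeV in $\phi\eta'$ [2] and $\Gamma\simeq31$ MeV in $\phi\eta$ [3]. These fits used different backgrounds: pure phase space in the first case, and a fixed $\phi(1680)$ plus a power law in the second.

The measured points, listed in Table I, suggest a common origin. Between 2.125 and 2.175 GeV the $\phi\eta$ cross section drops by 150 pb, while the $\phi\eta'$ cross section rises by 125 pb. A single pole produces such a step or such a peak according to its phase relative to the continuum.

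We use all 38 points up to 3.02 GeV, with statistical and systematic errors added in quadrature. We omit the four points within 50 MeV of the $J/\psi$, whose amplitude is absent from our model. One of these, the $\phi\eta$ point at 3.08 GeV, lies $3.7\sigma$ above the extrapolated fit.

**Table I.** Born cross sections in pb [2,3] and the fitted values of Sec. IV.

| $\sqrt s$ (GeV) | $\phi\eta$ data | Fit | $\phi\eta'$ data | Fit |
|---|---|---|---|---|
| 2.0000 | 489.9 ± 37.6 | 436.2 | – | – |
| 2.0500 | 422.4 ± 53.3 | 408.6 | 39.7 ± 27.8 | 14.4 |
| 2.1000 | 389.2 ± 29.6 | 386.6 | 45.9 ± 13.9 | 35.6 |
| 2.1250 | 358.6 ± 16.0 | 369.6 | 61.8 ± 6.2 | 64.9 |
| 2.1500 | 394.1 ± 53.2 | 317.9 | 103.6 ± 35.9 | 125.6 |
| 2.1750 | 208.4 ± 21.0 | 224.1 | 186.5 ± 26.1 | 174.4 |
| 2.2000 | 198.9 ± 17.7 | 174.1 | 171.9 ± 21.8 | 155.2 |
| 2.2324 | 145.9 ± 15.6 | 163.0 | 135.6 ± 20.6 | 115.7 |
| 2.3094 | 156.0 ± 12.8 | 149.6 | 66.1 ± 10.8 | 74.6 |
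| 2.3864 | 138.8 ± 12.1 | 127.9 | 48.6 ± 8.9 | 58.5 |
| 2.3960 | 118.1 ± 7.5 | 125.1 | 50.6 ± 5.4 | 57.0 |
| 2.4000 | 118.6 ± 24.8 | 124.0 | – | – |
| 2.5000 | – | – | 67.8 ± 38.7 | 44.2 |
| 2.6444 | 67.3 ± 6.0 | 66.4 | 43.9 ± 6.1 | 31.6 |
| 2.6464 | 67.5 ± 6.1 | 66.1 | 29.8 ± 5.0 | 31.5 |
| 2.8000 | – | – | 39.8 ± 28.0 | 22.0 |
| 2.9000 | 34.8 ± 2.7 | 33.9 | 21.6 ± 2.6 | 17.4 |
| 2.9500 | 25.5 ± 4.8 | 29.8 | 12.6 ± 4.4 | 15.4 |
| 2.9810 | 25.8 ± 5.1 | 27.5 | 8.7 ± 3.8 | 14.4 |
| 3.0000 | 25.6 ± 5.2 | 26.2 | 16.2 ± 4.8 | 13.7 |
| 3.0200 | 20.2 ± 4.3 | 24.9 | 17.2 ± 5.0 | 13.1 |

## III. Theoretical framework

### A. Cross section formula and its solutions

Let $P=\eta,\eta'$, and let $p_P(s)$ be the center-of-mass momentum of $\phi P$. A smooth continuum interfering with one resonance gives

$$\sigma_P=N_P\,\Phi_P\left|1+\frac{c_P}{\xi+i}\right|^2,\qquad \xi=\frac{s-M^2}{M\Gamma},\qquad \Phi_P=\frac{p_P^3(s)}{p_\eta^3(M^2)}\left(\frac{M^2}{s}\right)^{6},\tag{1}$$

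with $N_P>0$ and $c_P$ complex. The continuum includes the tail of the $\phi(1680)$. The common exponent is chosen from the overall slope of the data and is counted as a parameter.

Expanding the modulus gives

$$\sigma_P=\Phi_P\left[N_P+\frac{A_P+B_P\,\xi}{1+\xi^2}\right],\tag{2}$$

where $A=N(|c|^2+2\,\mathrm{Im}\,c)$ and $B=2N\,\mathrm{Re}\,c$. At fixed $M$ and $\Gamma$ the fit is therefore linear, and its minimum is unique.

The inverse map is two-valued [8], because $(1+\mathrm{Im}\,c)^2=1+A/N-B^2/4N^2$. The resonance strength $Z=N|c|^2$ takes the values

$$Z_P^\pm=A_P+2N_P\pm2\sqrt{N_P^2+A_PN_P-B_P^2/4},\tag{3}$$

and it determines

$$\Gamma_{ee}\,\mathcal B(\phi P)=\frac{M^2\Gamma}{12\pi}\,\Phi_P(M^2)\,Z_P^\pm.\tag{4}$$

Here $\Phi_\eta(M^2)=1$ and $\Phi_{\eta'}(M^2)=0.220$. Thus $R=0.220\,r$, where $r=Z_{\eta'}/Z_\eta$ is the ratio of squared couplings.

### B. The flavor structure of the strange-meson loops

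We follow the notation of Ref. [4] and write $\eta=\alpha(u\bar u+d\bar d)+\gamma s\bar s$ and $\eta'=\beta(u\bar u+d\bar d)+\delta s\bar s$. For the octet–singlet angle $\theta=-14.1^\circ$,

$$(\alpha,\gamma,\beta,\delta)=(0.537,\,-0.651,\,0.461,\,0.759).$$

The vector and pseudoscalar nonet matrices $V$ and $\Pi$ interact through [13]

$$\mathcal L=-ig\,\mathrm{Tr}\big(V_\mu[\Pi,\partial^\mu\Pi]\big)+ig\,\mathrm{Tr}\big(\partial_\mu V_\nu[V^\mu,V^\nu]\big)+h\,\epsilon^{\mu\nu\rho\sigma}\mathrm{Tr}\big(\partial_\mu V_\nu\,\partial_\rho V_\sigma\,\Pi\big).\tag{5}$$

As in Ref. [4], we take $g=4.57$ and $h=3g^2/(4\pi^2f_\pi)=12.02\ \mathrm{GeV}^{-1}$.

The $K^{*+}$ field multiplies the element $[\Pi,\partial\Pi]_{31}$, which contains

$$\alpha\,(K^-\partial\eta-\eta\,\partial K^-)+\gamma\,(\eta\,\partial K^--K^-\partial\eta).$$

The two flavor components of the $\eta$ therefore subtract at the $K^*K\eta$ vertex. They add at the $K^*K^*\eta$ vertex, since the last term of Eq. (5) is symmetric in the two vector fields. Writing $g_{K^*KP}=gF_P$ and $g_{K^*K^*P}=hD_P$, we have

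$$\begin{aligned}F_\eta&=\alpha-\gamma=\sqrt{3/2}\,\cos\theta=1.188,&\quad D_\eta&=\alpha+\gamma=-0.115,\\ F_{\eta'}&=\beta-\delta=\sqrt{3/2}\,\sin\theta=-0.298,&\quad D_{\eta'}&=\beta+\delta=1.219.\end{aligned}\tag{6}$$

Equation (12) of Ref. [4] uses $D_P$ at both vertices. This cannot be a phase convention. It gives the singlet $\eta_1$ a nonzero coupling to $K^*K$, which SU(3) relates to a $\rho^0\pi^0\eta_1$ vertex, and that vertex is forbidden by charge conjugation. The symmetry-allowed ratio is

$$\frac{g_{K^*K\eta}}{g_{K^*K\eta'}}=\cot\theta\simeq-4.0,\tag{7}$$

in place of $-0.094$.

Four of the six triangle diagrams of Ref. [4], labeled (a), (b), (c) and (e) there, contain this vertex. Their flavor factor favors $\phi\eta$, in both the real and the imaginary parts. Diagrams (d) and (f) still favor $\phi\eta'$, so the net effect has to be calculated.

### C. A bound on the rescattering contribution

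We consider the absorptive parts of the loops, which unitarity fixes in terms of on-shell scattering [14]. The real parts diverge without a regulator and can be shifted by contact couplings. An intermediate channel $i$, taken alone, contributes

$$\mathcal B_i(\phi P)=n_i\,\frac{k_i\,p_P}{64\pi^2s}\,\big(T^i_P\big)^2\,\mathcal B(i).\tag{8}$$

Here $k_i$ is its momentum, $n_i$ its number of charge states, and $\mathcal B(i)$ its total branching fraction. $T_P^i$ is the $J^P=1^-$ amplitude for one charge state to scatter into $\phi P$.

For the $\phi(3S)$, the fractions into $K\bar K$, $K^*\bar K+\mathrm{c.c.}$ and $K^*\bar K^*$ are 0.059, 0.242 and 0.007 [5]. The first two channels have $n_i=2$ and $4$, and Appendix A gives

$$T_P^{K\bar K}=F_P\,I_a^P,\qquad T_P^{K^*\bar K}=-F_P\,(I_b^P+I_c^P)+D_P\,I_d^P.\tag{9}$$

The subscripts label the diagrams. We multiply $K$ and $K^*$ exchange by form factors $f_K(\tau)$ and $f_V(\tau)$, where $\tau=-q^2$ and $q$ is the exchanged momentum.

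**Rescattering bound.** *Let $\sqrt s=2.183$ GeV, the $\phi(3S)$ mass of Ref. [4]. Let $f_K$ and $f_V$ be any nonnegative, nonincreasing functions. Then $|T^i_{\eta'}|\le|T^i_\eta|$ for both $i=K\bar K$ and $i=K^*\bar K$, and hence*

$$\mathcal B_i(\phi\eta')\le\frac{p_{\eta'}}{p_\eta}\,\mathcal B_i(\phi\eta)\le0.63\,\mathcal B_i(\phi\eta).\tag{10}$$

The proof is in Appendix B. It covers monopole, dipole, Gaussian and sharp cutoffs in $q^2$, with independent scales for the two exchanges.

For pointlike vertices the $K^*\bar K$ cut gives $R=0.31$. The form factor of Ref. [4] is $f=[(\Lambda^2-m^2)/(\Lambda^2+\tau)]^4$, with the fitted value $\Lambda=m+0.93$ GeV. With it the one-dimensional integrals are

$$(I_b,I_c,I_d)^\eta\simeq(8.0,\,3.2,\,0.75),\qquad (I_b,I_c,I_d)^{\eta'}\simeq(6.5,\,2.1,\,1.07),$$

and Eq. (8) gives

$$\mathcal B_{K^*\bar K}(\phi\eta)\simeq3.5\%,\qquad \mathcal B_{K^*\bar K}(\phi\eta')\simeq0.18\%,\qquad R\simeq0.05.\tag{11}$$

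Replacing $F_P$ by $D_P$ in the same expressions gives $R\simeq36$, close to the published loop ratio of 31. The vertex correction alone thus lowers this ratio by a factor of about 700.

The other cuts cannot restore the $\phi\eta'$ rate at this cutoff. The $K\bar K$ cut contributes 0.008 to $\sqrt{\mathcal B(\phi\eta')}$. Unitarity limits a normalized inelastic partial wave to $1/2$, so the $K^*\bar K^*$ cut can contribute at most $\sqrt{0.007}/2=0.042$. Whatever the relative signs, the absorptive $\phi\eta'$ fraction is at most $(0.043+0.008+0.042)^2\simeq0.9\%$. The fit of Ref. [4] has $\mathcal B(\phi\eta')=4.3\%$.

## IV. The one-resonance description of the $e^+e^-\to\phi\eta$ and $\phi\eta'$ cross sections

We now ask whether the data require an enhancement at all. We fix $M=2164$ MeV and $\Gamma=88$ MeV and fit Eq. (2). This amounts to solving the two $3\times3$ linear systems in Appendix C. Table II gives the result.

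**Table II.** Fitted parameters in pb.

| Channel | $N$ | $A$ | $B$ | $\chi^2$ (19 points) |
|---|---|---|---|---|
| $\phi\eta$ | 259.1 ± 7.1 | 6.2 ± 18.5 | −146.0 ± 17.3 | 12.6 |
| $\phi\eta'$ | 172.1 ± 14.1 | 561 ± 65 | 297 ± 60 | 18.3 |

With seven parameters, the fit gives

$$\chi^2/\mathrm{d.o.f.}=30.9/31.\tag{12}$$

If $M$ and $\Gamma$ are also counted, there are 29 degrees of freedom. With statistical errors alone, the same curves give $\chi^2\simeq39$. Adding any systematic covariance matrix can only lower that value, so the fit remains acceptable however the systematic errors are correlated.

The same broad pole thus appears in both channels. In $\phi\eta'$ the symmetric term $A$ dominates and produces a peak. In $\phi\eta$ this term is consistent with zero, and the antisymmetric term $B$ produces a step.

Equations (3) and (4) give the four solutions of Table III, all with identical cross sections. Our two $\phi\eta$ strengths are comparable to the values $0.36$–$0.56$ eV and $38$–$41$ eV found from that channel alone in Ref. [7].

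To measure the OZI violation that each solution needs, write the couplings as $g_{\phi\eta}\propto\gamma+\alpha x$ and $g_{\phi\eta'}\propto\delta+\beta x$. The complex number $x$ is the ratio of the nonstrange to the strange amplitude, and we neglect momentum dependence beyond the $P$-wave factor. The triangle inequality applied to $|\delta+\beta x|=\sqrt r\,|\gamma+\alpha x|$ gives

$$|x|\ge x_{\min}=\frac{\big|\sqrt r\,|\gamma|-\delta\big|}{\beta+\sqrt r\,\alpha}.\tag{13}$$

**Table III.** The four solutions. The signs are those of Eq. (3) for $(\phi\eta,\phi\eta')$. Errors are at fixed $M$, $\Gamma$ and continuum exponent.

| Solution | $\Gamma_{ee}\mathcal B(\phi\eta)$ (eV) | $\Gamma_{ee}\mathcal B(\phi\eta')$ (eV) | $R$ | $x_{\min}$ |
|---|---|---|---|---|
| $(-,-)$ | 0.58 ± 0.14 | 1.6 ± 0.4 | 2.8 ± 0.9 | 0.65 |
| $(-,+)$ | 0.58 ± 0.14 | 9.6 ± 0.5 | 16 ± 4 | 0.95 |
| $(+,-)$ | 28.9 ± 0.8 | 1.6 ± 0.4 | 0.056 ± 0.013 | 0.59 |
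| $(+,+)$ | 28.9 ± 0.8 | 9.6 ± 0.5 | 0.33 ± 0.02 | 0.04 |

The $(-,-)$ solution resembles that of Ref. [4] and needs a large OZI violation. The $(+,+)$ solution needs essentially none, and has $r=1.51\pm0.08$. Repeating the fit at $\Gamma=67$ and $114$ MeV gives $r=1.72$ and $1.33$, with $\chi^2\simeq32$ and $34$. Including this width dependence,

$$r_{++}=1.51\pm0.08\,^{+0.21}_{-0.18},\qquad R_{++}=0.33\pm0.02\,^{+0.05}_{-0.04}.\tag{14}$$

A pure $s\bar s$ coupling predicts $r=\delta^2/\gamma^2$. This equals 1.36 for $\theta=-14.1^\circ$, and 1.49 for the flavor-basis angle $39.3^\circ$ of Ref. [15]. The corresponding values of $R$ are 0.30 and 0.33. No mixing information entered the fit. The two line shapes are therefore compatible with a $\phi(2170)$ that obeys the OZI rule and decays to $\phi\eta$ three times as often as to $\phi\eta'$.

This agreement does not prove that $(+,+)$ is the physical solution. It requires strong destructive interference with the continuum, whose own ratio $N_{\eta'}/N_\eta=0.66$ lies below the OZI value. It also requires $\mathcal B(\phi\eta)\simeq27\%$ if $\Gamma_{ee}=106$ eV [5], far above the quark-pair-creation estimate of 1.1% [4]. What the fit establishes is that $R>1$ cannot be inferred from these cross sections.

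## V. The proposed narrow structure near the $\phi(2170)$

The narrow state of Ref. [4] was motivated by one $\phi\eta$ point that the broad amplitudes missed. Our fit has no such outlier. All 19 $\phi\eta$ residuals are below $1.5\sigma$, and those at 2.125, 2.150 and 2.175 GeV are $-0.7\sigma$, $+1.4\sigma$ and $-0.7\sigma$.

We can also bound what an extra state could gain. It brings four parameters into the $\phi\eta$ amplitude: a mass, a width and a complex coupling. It cannot lower the $\phi\eta$ $\chi^2$ by more than its present value of 12.6. With the errors of Table I, even this extreme corresponds to a nominal $p$-value of 0.013, or $2.5\sigma$. Once the $\phi(2170)$ is included with a free coupling, the BESIII $\phi\eta$ scan gives no significant evidence for a second state. A finer scan could of course still reveal one.

## VI. Summary

We have reexamined the claim that the $\phi(2170)$ has an enhanced $\phi\eta'$ mode generated by strange-meson loops. The proposed SU(3) enhancement relies on a $K^*K\eta^{(\prime)}$ vertex that is incompatible with SU(3) and charge conjugation. With the allowed vertex, the two dominant cuts of the $\phi(3S)$ loops each favor $\phi\eta$ for every monotonic form factor. This bound does not cover the regulator-dependent real parts, cancellations between different cuts, or loops of excited kaons.

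The BESIII cross sections do not require the enhancement. One resonance with the world-average parameters describes both, including the $\phi\eta$ points for which a narrow state had been proposed. One of its four solutions reproduces the OZI ratio. We have not refitted the initial-state-radiation or open-strange data.

Within Eq. (1), more precise cross sections cannot separate the four solutions. A second production mechanism can, for example an amplitude analysis of $J/\psi\to\eta\phi\eta$ and $J/\psi\to\eta\phi\eta'$. The four values of $R$ in Table III differ successively by factors of about six or more, so modest precision would suffice.

## Appendix A: The rescattering amplitudes

Consider $K^{*+}(k_1,\epsilon)\,K^-(k_2)\to\phi(p_2,\epsilon_\phi)\,P(p_3)$ with real polarization vectors. In the center-of-mass frame the energies are $E_1,E_2,E_\phi,E_P$, and the initial and final momenta are $k$ and $p$. Let $z=\cos\vartheta$, where $\vartheta$ is the angle between the $K^*$ and the $\phi$, and write $m_*=m_{K^*}$. Then

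$$\begin{aligned}t&=(k_1-p_3)^2=t_0-2kpz,&\quad t_0&=m_*^2+m_P^2-2E_1E_P,\\ u&=(k_1-p_2)^2=u_0+2kpz,&\quad u_0&=m_*^2+m_\phi^2-2E_1E_\phi.\end{aligned}$$

Let $e$ be the polarization of an exchanged $K^*$, and let $[\cdot,\cdot,\cdot,\cdot]$ denote contraction with the Levi-Civita tensor. Equation (5) gives the following pairs of vertices.

- Diagram (b), $u$-channel $K^*$ exchange: $gF_P\,e\cdot(k_2+p_3)$ and $g\,e\cdot J$, where $J=2(k_1\cdot\epsilon_\phi)\epsilon+2(p_2\cdot\epsilon)\epsilon_\phi-(\epsilon\cdot\epsilon_\phi)(k_1+p_2)$.
- Diagram (c), $t$-channel $K$ exchange: $2gF_P\,\epsilon\cdot p_3$ and $2g\,\epsilon_\phi\cdot k_2$.
- Diagram (d), $t$-channel $K^*$ exchange: $-hD_P[k_1,\epsilon,p_3,e]$ and $-h[p_2,\epsilon_\phi,k_2,e]$.

Each amplitude is the product of its vertices divided by $m^2-q^2$, with $\sum e^\mu e^\nu=-g^{\mu\nu}+q^\mu q^\nu/m_*^2$. This gives

$$\begin{aligned}T_b&=g^2F_P\,\frac{(\epsilon\cdot\epsilon_\phi)(s-t-\Delta)-2(\epsilon\cdot p_3)(\epsilon_\phi\cdot k_1)-2(\epsilon\cdot p_2)(\epsilon_\phi\cdot k_2)}{m_*^2-u},\\ T_c&=4g^2F_P\,\frac{(\epsilon\cdot p_3)(\epsilon_\phi\cdot k_2)}{m_K^2-t},\qquad T_d=h^2D_P\,\frac{\det G}{m_*^2-t}.\end{aligned}\tag{A1}$$

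Here $\Delta=(m_\phi^2-m_*^2)(m_K^2-m_P^2)/m_*^2$, and $G$ is the matrix of scalar products between $(k_1,\epsilon,p_3)$ and $(p_2,\epsilon_\phi,k_2)$.

The normalized $1^-$ vector–pseudoscalar wave function with spin direction $\mathbf n$ is $\sqrt{3/2}\;\hat{\mathbf k}\times\mathbf n$. Projecting on it and averaging over $\mathbf n$ gives

$$T=\tfrac12\big\langle zT_\perp+T_\parallel\big\rangle,\qquad \langle\cdots\rangle=\tfrac12\int_{-1}^1dz\,(\cdots).$$

The labels indicate that both transverse polarizations are normal to the scattering plane ($\perp$) or lie in it ($\parallel$).

For $\perp$, the only nonzero product involving a polarization is $\epsilon\cdot\epsilon_\phi=-1$. For $\parallel$,

$$\epsilon\cdot\epsilon_\phi=-z,\qquad \epsilon\cdot p_3=-\epsilon\cdot p_2=p\sin\vartheta,\qquad \epsilon_\phi\cdot k_1=-\epsilon_\phi\cdot k_2=k\sin\vartheta.$$

The determinants are

$$\begin{aligned}\det G_\parallel&=(E_1pz+kE_P)(E_\phi kz+pE_2),\\ \det G_\perp&=E_1E_2p^2+E_\phi E_Pk^2+k^2p^2(1-z^2)+kpz\,(E_1E_\phi+E_2E_P).\end{aligned}$$

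Substitution yields Eq. (9), with

$$\begin{aligned}I_b&=g^2\left\langle f_V(-u)\,\frac{2kp+z(s-t_0-\Delta)}{m_*^2-u}\right\rangle,\\ I_c&=2g^2kp\left\langle f_K(-t)\,\frac{1-z^2}{m_K^2-t}\right\rangle,\qquad I_d=\frac{h^2}{2}\left\langle f_V(-t)\,\frac{w(z)}{m_*^2-t}\right\rangle,\end{aligned}\tag{A2}$$

where $w=z\det G_\perp+\det G_\parallel$.

As a check on the signs, $T_\eta^{K^*\bar K}=\gamma(I_b+I_c+I_d)-\alpha(I_b+I_c-I_d)$. For pointlike vertices all three integrals are positive. They add in the OZI-allowed term and partly cancel in the OZI-violating one, as expected from Ref. [11].

For $K^+K^-\to\phi P$, $K^*$ exchange gives $2ghF_P[p_2,\epsilon_\phi,k_1,p_3]/(m_*^2-t)$. The bracket has magnitude $\sqrt s\,kp\sin\vartheta$ for normal polarization and vanishes otherwise. The initial wave function is $\sqrt3\,\hat{\mathbf k}\cdot\mathbf n$, so the projection is $\langle\sin\vartheta\,T\rangle/\sqrt2$. The crossed diagram doubles the result. Up to an overall sign,

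$$I_a=2\sqrt2\,gh\sqrt s\;kp\left\langle f_V(-t)\,\frac{1-z^2}{m_*^2-t}\right\rangle,\tag{A3}$$

where $k$ is now the $K\bar K$ momentum and $t_0=m_K^2+m_P^2-\sqrt s\,E_P$.

## Appendix B: Proof of the rescattering bound

We use GeV units, with $\sqrt s=2.183$, $m_K=0.496$, $m_*=0.894$, $m_\phi=1.0195$, $m_\eta=0.5479$ and $m_{\eta'}=0.9578$.

**Diagrams (a) and (c).** Changing the variable from $z$ to $\tau=-t$ cancels the factor $kp$. At equal $\tau$, the $\eta$ and $\eta'$ integrands then differ only through $F_P(1-z_P^2)$.

- For (a), the $\eta'$ range is $0.259\le\tau\le2.057$, and $z_\eta=(\tau-1.467)/1.442$.
- For (c), the $\eta'$ range is $0.109\le\tau\le1.640$, and $z_\eta=(\tau-1.147)/1.228$.

In both cases $1-z_\eta^2>0.28$ throughout the $\eta'$ range, while $|F_{\eta'}/F_\eta|=0.251$. The integrands are nonnegative, so

$$|F_{\eta'}|\,I^{\eta'}_{a,c}\le F_\eta\,I^\eta_{a,c}.\tag{B1}$$

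This proves the bound for $K\bar K$.

**Diagrams (b) and (d).** Define

$$X=F_\eta I_b^\eta+|D_\eta|\,I_d^\eta,\qquad X'=|F_{\eta'}|\,I_b^{\eta'}+D_{\eta'}I_d^{\eta'}.$$

Then $T_\eta=-(X+F_\eta I_c^\eta)$ and $T_{\eta'}=X'+|F_{\eta'}|I_c^{\eta'}$. By Eq. (B1), it suffices to show $|X'|\le X$.

On the physical range, any nonnegative nonincreasing $f_V$ is a superposition of steps $\Theta(\tau_c-\tau)$ with nonnegative weights. Both $X$ and $X'$ are linear in $f_V$. It is therefore enough to treat a single step, for every $\tau_c$.

For a step, Eq. (A2) gives

$$\begin{aligned}I_b^\eta&=41.08\left[2.2867\ln\frac{\tau_c+0.7992}{0.8048}-\tau_c+0.0055\right],&&0.0055\le\tau_c\le2.4609,\\ I_b^{\eta'}&=104.18\left[1.7883\ln\frac{\tau_c+0.7992}{0.9228}-\tau_c+0.1236\right],&&0.1236\le\tau_c\le1.6540.\end{aligned}$$

Each vanishes below its range and is constant above it. Likewise,

$$I_d^P=36.14\int_{-1}^{1}dz\;\Theta(\tau_c-\tau_P)\,\frac{w_P(z)}{0.7992+\tau_P},$$

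with

$$\begin{aligned}\tau_\eta&=1.1474+1.2277z,&\quad w_\eta&=0.5462+3.2627z+2.4318z^2-0.3768z^3,\\ \tau_{\eta'}&=0.8747+0.7652z,&\quad w_{\eta'}&=0.3926+2.2795z+1.4362z^2-0.1464z^3.\end{aligned}$$

These integrals are elementary and take the following values.

| $\tau_c$ | 0.0055 | 0.10 | 0.30 | 1.10 | 1.66 | 2.20 | $\infty$ |
|---|---|---|---|---|---|---|---|
| $I_b^\eta$ | 0 | 6.54 | 17.19 | 35.70 | 36.96 | 33.43 | 30.55 |
| $I_d^\eta$ | 0.013 | −0.51 | −2.52 | −6.35 | 3.14 | 23.60 | 32.57 |
| $I_b^{\eta'}$ | 0 | 0 | 14.21 | 32.74 | 22.71 | 22.71 | 22.71 |
| $I_d^{\eta'}$ | 0 | 0 | −3.53 | −3.09 | 25.50 | 25.50 | 25.50 |

The only interior extrema lie at the zeros of the integrands:

- $I_b^\eta$ has a maximum at $\tau_c=1.487$.
- $I_b^{\eta'}$ has a maximum of 33.09 at $0.989$.
- $I_d^\eta$ has a small positive maximum at $-0.037$ and a minimum of $-6.98$ at $0.905$.
- $I_d^{\eta'}$ has a minimum of $-8.45$ at $0.724$.

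For $\tau_c\le0.10$ we have $X'=0$, so we need only $X\ge0$. Up to $\tau_c=0.0055$, $I_b^\eta$ vanishes, while $I_d^\eta$ rises from zero and then falls to 0.013. From there to 0.10, $dI_b^\eta/d\tau_c>63$ and $|dI_d^\eta/d\tau_c|<9$, so $X$ increases.

For larger $\tau_c$, the tabulated values and extrema bound each term separately. In the first two intervals below, the two terms of $X'$ have opposite signs, so $|X'|$ is bounded by the larger of them.

| Range of $\tau_c$ | Lower bound on $X$ | Upper bound on $\lvert X'\rvert$ |
|---|---|---|
| 0.10–0.30 | 7.4 | 4.4 |
| 0.30–1.10 | 19.6 | 10.4 |
| 1.10–1.66 | 41.6 | 40.9 |
| 1.66–2.20 | 40.0 | 37.9 |
| above 2.20 | 38.9 | 37.9 |

Hence $|X'|\le X$ for every $\tau_c$. Equation (10) follows from Eq. (8) and $p_{\eta'}/p_\eta=0.623$. ∎

## Appendix C: The least-squares equations

We fit $\sigma_P/\Phi_P$ with the basis functions $1$, $1/(1+\xi^2)$ and $\xi/(1+\xi^2)$. Each point of Table I has weight $10^4(\Phi_P/\Delta\sigma_P)^2$, where $\Delta\sigma_P$ is its error in pb. The normal equations are

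$$\begin{pmatrix}352.7&86.38&19.31\\86.38&51.03&0.01\\19.31&0.01&35.35\end{pmatrix}\begin{pmatrix}N_\eta-250\\A_\eta\\B_\eta\end{pmatrix}=\begin{pmatrix}918\\1098\\-4987\end{pmatrix},$$

$$\begin{pmatrix}88.10&9.287&4.720\\9.287&4.653&-1.919\\4.720&-1.919&4.634\end{pmatrix}\begin{pmatrix}N_{\eta'}-200\\A_{\eta'}\\B_{\eta'}\end{pmatrix}=\begin{pmatrix}4155\\1783\\167\end{pmatrix}.$$

Each covariance matrix is $10^4$ times the inverse of the matrix shown. Linear error propagation through Eq. (3) gives, in pb,

$$Z_\eta^-=20.8\pm5.0,\quad Z_\eta^+=1028\pm29,\quad Z_{\eta'}^-=260\pm60,\quad Z_{\eta'}^+=1551\pm74.$$

Table III follows from Eq. (4), with $M^2\Gamma/12\pi=0.0281$ eV/pb.
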